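\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\bf An elementary classification of isolated singularities
for the self-similar profile equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Xu and Yang that
classifies the isolated singularities of nonnegative solutions of
\[
 -\Delta u+\frac12x\cdot\nabla u+\frac1{q-1}u-u^q=0
\]
for $n\ge3$ and $\frac n{n-2}<q<\frac{n+2}{n-2}$. After removing the drift, we
cut off the solution and add two standard bubbles to it. The method of moving
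spheres applies to the resulting function with no a priori bound, and reduces
the problem to an ordinary differential equation. No Liouville theorem,
blow-up argument or classification of global solutions is used. One further
paragraph settles the Serrin critical case $q=\frac n{n-2}$.
\end{abstract}

\section{Introduction}

This paper concerns the behavior at the origin of nonnegative solutions of
\begin{equation}\label{eq:main}
 -\Delta u+\frac12x\cdot\nabla u+\frac1{q-1}u-u^q=0
 \qquad\text{in }B_1\setminus\{0\},
\end{equation}
where $B_1$ is the unit ball of $\R^n$, $n\ge3$ and $q>1$. The equation says
that $(-t)^{-1/(q-1)}u(x/\sqrt{-t})$ solves the heat equation with source
term of power $q$. Its solutions are therefore the profiles of self-similar
blow-up, as in the work of Giga and Kohn \cite{GK85}.

For the Lane--Emden equation $-\Delta u=u^q$, isolated singularities were
classified by Gidas and Spruck \cite{GS} when $\frac n{n-2}<q<\frac{n+2}{n-2}$,
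and by Aviles \cite{Av} when $q=\frac n{n-2}$. Caffarelli, Gidas and Spruck
\cite{CGS} proved asymptotic radial symmetry for a class of equations
$-\Delta u=g(u)$. Their argument was simplified by C.~Li \cite{CLi}, and the
result was recently extended by Du and Yang \cite{DY}. For \eqref{eq:main} with
$\frac n{n-2}<q<\frac{n+2}{n-2}$, Guedda and Kirane \cite{GuK} treated radial
solutions. The general case is the main theorem of Xu and Yang
\cite[Theorem~1.1]{XY}, which we reprove here.

\begin{theorem}\label{thm:1}
Suppose that $\frac n{n-2}<q<\frac{n+2}{n-2}$, and let
$u\in C^2(B_1\setminus\{0\})$, $u\ge0$, solve \eqref{eq:main}. Then
$u\in L^q_{\rm loc}(B_1)$ and the equation holds in $B_1$ in the sense of
distributions. Moreover, either $u$ extends to a $C^2$ solution in $B_1$, or
\[
 \lim_{x\to0}|x|^{\frac2{q-1}}u(x)
 =\left[\frac2{q-1}\left(n-2-\frac2{q-1}\right)\right]^{\frac1{q-1}}.
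\]
\end{theorem}

The proof in \cite{XY} first obtains an upper bound from the doubling lemma of
\cite{PQS} and the Liouville theorem of \cite{GS}. It then identifies the limits
of rescaled solutions by means of a monotonicity formula on the cylinder and the
global symmetry theorem of \cite{CGS}, and removes weak singularities by two
barrier arguments. We use none of these results. We prove asymptotic symmetry
first, directly from the maximum principle. The upper bound, the value of the
limit and removability are then read off from the equation for a spherical mean.

There are two obstacles to applying the method of moving spheres to
\eqref{eq:main}. There is no boundary condition, and the linear term that
remains after the drift is removed may have the wrong sign. The point of this
paper is that both disappear on passing to
\[
 w=\chi\,e^{-|x|^2/8}u+\phi,
\]
where $\chi$ is a cutoff and $\phi$ is a sum of two standard bubbles. A tall
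bubble makes $w$ superharmonic in all of $\R^n\setminus\{0\}$, so that there is
no boundary. A narrow bubble of height one creates a large source near the
origin, which absorbs the linear term. Since $q$ is subcritical, the errors
caused by these additions are harmless.

The remaining ingredients are known. Moving spheres were developed by Li--Zhu
\cite{LZhu} and Li--Zhang \cite{LZhang}. Spheres that stop just short of a
singularity are used to prove symmetry in \cite{YLi,JLX,CJSX,DY}. The closest of
these works is \cite{DY}, which treats nonlinearities independent of $x$.
Auxiliary functions that compensate for error terms appear in
\cite{CL,HXZ,DY}; here a single function is added to the solution before any
sphere is chosen. We move the spheres by the small-volume argument of
Berestycki and Nirenberg \cite{BN}. The energy argument for the ordinary
differential equation is the classical one for Emden--Fowler equations.

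The same reduction gives the result at the Serrin exponent
\cite[Theorem~1.2]{XY}.

\begin{theorem}\label{thm:2}
Suppose that $q=\frac n{n-2}$, and let $u\in C^2(B_1\setminus\{0\})$, $u\ge0$,
solve \eqref{eq:main}. Then either $u$ extends to a $C^2$ solution in $B_1$, or
\[
 \lim_{x\to0}|x|^{n-2}(-\ln|x|)^{\frac{n-2}2}u(x)
 =\left(\frac{n-2}{\sqrt2}\right)^{n-2}.
\]
\end{theorem}

\begin{remark}
For singular solutions, our proof also gives $u(x)=\bar u(|x|)(1+O(|x|))$, where
the bar denotes the spherical mean. The method does not apply to the conditional
result \cite[Theorem~1.3]{XY} for $q>\frac{n+2}{n-2}$, which we do not consider.
\end{remark}

In Section~\ref{sec:sym} we construct $w$ and show that it is asymptotically
radial. Theorem~\ref{thm:1} is proved in Section~\ref{sec:1} and
Theorem~\ref{thm:2} in Section~\ref{sec:2}. The only facts about elliptic
equations that we quote are the weak maximum principle, the Kelvin
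transformation and interior regularity for the Laplacian. The letters $c$ and
$C$ denote positive constants that may depend on $n$, $q$ and $u$.

\section{A global supersolution and asymptotic symmetry}\label{sec:sym}

Put $p=\frac{n+2}{n-2}$. In this section $1<q<p$, and $u\ge0$ is a $C^2$
solution of \eqref{eq:main}. The function $v=e^{-|x|^2/8}u$ satisfies
\begin{equation}\label{eq:v}
 -\Delta v=f(x,v)\quad\text{in }B_1\setminus\{0\},
 \qquad f(x,s):=K(x)|s|^q-V(x)s,
\end{equation}
where $K=e^{(q-1)|x|^2/8}$ and $V=\frac{|x|^2}{16}+\frac1{q-1}-\frac n4$.
Note that $K\ge1$, and that $f$ is $C^1$ and bounded below on
$\overline B_1\times\R$.

\begin{lemma}\label{lem:w}
There are $R\in(0,\frac12)$, a radial function $\phi\in C^\infty(\R^n)$ and a
function $w\in C^2(\R^n\setminus\{0\})$, both positive, such that the following
hold with
\begin{equation}\label{eq:F}
 F(x,s):=f(x,s-\phi(x))-\Delta\phi(x).
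\end{equation}
\begin{enumerate}
\item[\rm(i)] In $B_R\setminus\{0\}$ we have $w=v+\phi\ge c$ and
$-\Delta w=F(x,w)$.
\item[\rm(ii)] For $|x|\ge R$ we have $w\ge c|x|^{2-n}$ and
$-\Delta w\ge cw^p$.
\item[\rm(iii)] For $x\in B_R$ and $s\ge0$ we have
$c(1+s^q)\le F(x,s)\le C(1+s^q)$.
\item[\rm(iv)] If $x,y\in B_R$, $s>0$, $\mu>1$ and $|x-y|\le4R\ln\mu$, then
$F(x,\mu^{n-2}s)<\mu^{n+2}F(y,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U(x)=(1+|x|^2)^{-\frac{n-2}2}$, so that $-\Delta U=n(n-2)U^p$. Take
$\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\chi=1$ in $B_{1/2}$. The function
$-\Delta(\chi v)$ is bounded below on $\R^n\setminus\{0\}$ and vanishes outside
$B_1$. Hence we can fix $A\ge1$ with $-\Delta(\chi v+AU)\ge U^p$ in
$\R^n\setminus\{0\}$. For $\eta\in(0,\frac12)$ to be chosen, set
\[
 \phi(x)=AU(x)+U(x/\eta),\qquad w=\chi v+\phi .
\]
Then (i) and (ii) hold for any $R\in(0,\frac12)$, because $-\Delta w\ge U^p$ and
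$w\ge U$ in $\R^n\setminus\{0\}$, while $w\le CU$ for $|x|\ge R$.

Fix $\gamma\in(q,p)$. As $s\to\infty$,
\[
 s^{-q}f(x,s-b)\to K(x),\qquad s^{1-q}f_s(x,s-b)\to qK(x),
\]
uniformly for $x\in B_1$ and $0\le b\le A+1$. For such $x,b$ and all $s\ge0$, the
quantities
\[
 f(x,s-b)-\tfrac12s^q\qquad\text{and}\qquad
 \gamma f(x,s-b)-sf_s(x,s-b)
\]
are therefore bounded below, by a constant that does not involve $\eta$. Now
$0<\phi\le A+1$, whereas $-\Delta\phi\ge c_n\eta^{-2}$ in $B_\eta$, with $c_n>0$
depending only on $n$. So we can fix $\eta$ so small that
\[
 F\ge\tfrac12(1+s^q)\quad\text{and}\quad sF_s\le\gamma F
 \qquad\text{in }B_\eta\times[0,\infty).
\]
On this set we also have $F+|\nabla_xF|\le C(1+s^q)$, and hence
$|\nabla_x\ln F|\le L$ for some constant $L$. Integrating the bounds on the
derivatives of $\ln F$, we get
\[
 F(x,\mu^{n-2}s)\le\mu^{(n-2)\gamma}e^{L|x-y|}F(y,s)
 \qquad(x,y\in B_\eta,\ s>0,\ \mu>1).
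\]
Since $\gamma<p$, we can choose $R\in(0,\eta)$ with $(n-2)\gamma+4LR<n+2$. Then
(iii) and (iv) hold.
\end{proof}

Next we compare $w$ with its Kelvin transforms. For $0<\rho<|z|$, let
\[
 w_{z,\rho}(x)=\mu^{n-2}w(y),\qquad\text{where}\quad
 \mu=\frac\rho{|x-z|}=\frac{|y-z|}\rho,\quad y=z+\mu^2(x-z).
\]
This function is defined and $C^2$ away from the two-point set
$S_\rho=\{z,(1-\rho^2/|z|^2)z\}$, and
$\Delta w_{z,\rho}(x)=\mu^{n+2}(\Delta w)(y)$. It equals $w$ on
$\partial B_\rho(z)$. Write $\Sigma_\rho=B_\rho(z)\setminus S_\rho$.

\begin{lemma}\label{lem:spheres}
There is $\varepsilon\in(0,R/2)$ such that $w\le w_{z,\rho}$ in $\Sigma_\rho$
whenever $0<\rho<|z|\le\varepsilon$.
\end{lemma}

\begin{proof}
We write $w_\rho$ for $w_{z,\rho}$. Note that
$\overline B_\rho(z)\subset B_R\setminus\{0\}$, and that $\mu>1$ in
$\Sigma_\rho$.

\emph{Step 1. If $\varepsilon$ is small, then}
\begin{equation}\label{eq:super}
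 -\Delta w_\rho>F(x,w_\rho)\qquad\text{in }\Sigma_\rho .
\end{equation}
If $|y|<R$, then $|x-y|=(1-\mu^{-2})|y-z|\le4R\ln\mu$, so \eqref{eq:super}
follows from (i) and (iv) of Lemma~\ref{lem:w}. If $|y|\ge R$, then
$\mu\ge|y|/(2\varepsilon)$, and (ii) gives
\[
 -\Delta w_\rho(x)\ge c\,w_\rho(x)^p,\qquad
 w_\rho(x)\ge c\,(2\varepsilon)^{2-n}.
\]
As $p>q$, \eqref{eq:super} follows from (iii) once $\varepsilon$ is small,
independently of $z$ and $\rho$.

Now fix $z$ and $\rho_1\in(0,|z|)$. For $0<\rho<\rho_1$ consider the open set
$E_\rho=\{x\in\Sigma_\rho:w(x)>w_\rho(x)\}$. We must show that it is empty.

\emph{Step 2. There is $\delta>0$, independent of $\rho\in(0,\rho_1)$, such that
either $E_\rho=\emptyset$ or $|E_\rho|\ge\delta$.}
Suppose that $E_\rho\ne\emptyset$, and let $M=\sup_{E_\rho}(w-w_\rho)$. Since $w$
is bounded on $\overline B_{\rho_1}(z)$ and $0<w_\rho<w$ in $E_\rho$, we have
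$0<M<\infty$, and \eqref{eq:super} gives
\[
 -\Delta(w-w_\rho)\le F(x,w)-F(x,w_\rho)\le\Lambda M\qquad\text{in }E_\rho,
\]
with $\Lambda>0$ independent of $\rho$. Let $N$ be the Newtonian potential of the
indicator function of $E_\rho$. Then $-\Delta N=1$ in $E_\rho$, and
$0\le N\le C_n|E_\rho|^{2/n}$ by comparison with a ball of the same volume. The
function $w-w_\rho-\Lambda MN$ is subharmonic and bounded above in $E_\rho$, and
it is nonpositive on $\partial E_\rho\setminus S_\rho$. It is therefore
nonpositive in $E_\rho$: subtract $\tau\sum_{\zeta\in S_\rho}|x-\zeta|^{2-n}$,
apply the maximum principle, and let $\tau\downarrow0$. Thus
$M\le C_n\Lambda M|E_\rho|^{2/n}$, which proves the claim.

\emph{Step 3. The set $I=\{\rho\in(0,\rho_1):E_\rho=\emptyset\}$ is all of
$(0,\rho_1)$.}
By Step 2, $I$ contains all small $\rho$. It is relatively closed, because
$w_\rho(x)$ is continuous in $\rho$. Let $\rho\in I$. Then $w<w_\rho$ in
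$\Sigma_\rho$, since a zero of $w_\rho-w$ would be an interior minimum at which
$\Delta(w_\rho-w)<0$ by \eqref{eq:super}. Hence each point outside
$\partial B_\rho(z)\cup S_\rho$ lies outside $E_{\rho'}$ when $\rho'$ is close
enough to $\rho$. By dominated convergence, $|E_{\rho'}|\to0$ as
$\rho'\to\rho$, and Step 2 shows that $I$ is open. So $I=(0,\rho_1)$, and
$\rho_1<|z|$ was arbitrary.
\end{proof}

Only the following consequence of Lemma~\ref{lem:spheres} will be needed.

\begin{lemma}\label{lem:sym}
For $0<|x|\le\varepsilon/2$,
\begin{equation}\label{eq:sym}
 |x\cdot\nabla w(x)|\le(n-2)w(x)
 \qquad\text{and}\qquad w(x)=\bar w(|x|)\bigl(1+O(|x|)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $w_{z,\rho}-w$ is nonnegative in $\Sigma_\rho$ and vanishes on
$\partial B_\rho(z)$, so its outer normal derivative there is nonpositive.
Written out, this says
\[
 2(x-z)\cdot\nabla w(x)+(n-2)w(x)\ge0
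 \qquad\text{if }|x-z|<|z|\le\varepsilon .
\]
Take $z=(x+\xi)/2$, where $|\xi|\le\varepsilon$ and $\xi\cdot x>0$. We obtain
\[
 \xi\cdot\nabla w(x)\le x\cdot\nabla w(x)+(n-2)w(x),
\]
and by continuity this also holds when $\xi\cdot x=0$. The choices $\xi=0$ and
$\xi=2x$ give the first assertion. The choices $\xi\perp x$, $|\xi|=\varepsilon$
then bound the tangential gradient of $\ln w$ by $2(n-2)/\varepsilon$. So the
oscillation of $\ln w$ on $\partial B_r$ is at most $2\pi(n-2)r/\varepsilon$,
which gives the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

The two lemmas of this section allow $\frac n{n-2}\le q<\frac{n+2}{n-2}$. Set
\[
 \alpha=\frac2{q-1}\in\Bigl(\frac{n-2}2,\,n-2\Bigr],\qquad
 k_0=\alpha(n-2-\alpha)\ge0,\qquad k_1=2\alpha-(n-2)>0,
\]
and for large $t$ define
\[
 m(t)=\bar w(e^{-t}),\qquad Y=e^{-\alpha t}m,\qquad \sigma=\frac{m'}m .
\]
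Then $m\ge c$, $|\sigma|\le n-2$ by \eqref{eq:sym}, and $Y'=(\sigma-\alpha)Y$.
Write the mean of $F(x,w(x))$ over the sphere $|x|=e^{-t}$ as $h(t)m(t)^q$.
By \eqref{eq:F},
\[
 F(x,s)=\bigl(1+O(|x|^2)\bigr)s^q+O(1+s+s^{q-1})\qquad(x\in B_R,\ s\ge0).
\]
Together with \eqref{eq:sym} and Lemma~\ref{lem:w}(iii), this gives
\begin{equation}\label{eq:h}
 c\le h\le C,\qquad h=1+O(e^{-t}+m^{-\kappa}),\qquad
 \text{where }\kappa=\min\{1,q-1\}.
\end{equation}
Averaging $-\Delta w=F(x,w)$ over spheres yields
$m''-(n-2)m'+e^{-2t}hm^q=0$. We use this equation in the two forms
\begin{gather}
 Y''+k_1Y'-k_0Y+hY^q=0,\label{eq:Y}\\
 \sigma'=\sigma(n-2-\sigma)-hY^{q-1}.\label{eq:sigma}
\end{gather}

\begin{lemma}\label{lem:limit}
As $t\to\infty$, $Y$ converges to $0$ or to $k_0^{1/(q-1)}$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:sigma} gives $\int_t^{t+1}Y^{q-1}\le C$. Since $(\ln Y)'$
is bounded, $Y$ is bounded, and then so are $Y'$ and $Y''$. By \eqref{eq:h},
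\[
 (1-h)Y^q=O\bigl(e^{-t}Y^q+e^{-\alpha\kappa t}Y^{q-\kappa}\bigr)
\]
decays exponentially. Let $G(s)=\frac{s^{q+1}}{q+1}-\frac{k_0s^2}2$. By
\eqref{eq:Y}, the bounded function $H=\frac12(Y')^2+G(Y)$ satisfies
\[
 H'=-k_1(Y')^2+(1-h)Y^qY'.
\]
Hence $(Y')^2$ is integrable at infinity and $H$ converges. As $Y''$ is bounded,
$Y'\to0$, so $G(Y)$ converges. The limit points of $Y$ thus form an interval on
which $G$ is constant, and this interval must be a single point $\ell\ge0$.
Finally $Y''\to k_0\ell-\ell^q$ by \eqref{eq:Y}, and this limit is zero because
$Y'\to0$.
\end{proof}

We record when the equation extends across the origin. Suppose that
\begin{equation}\label{eq:beta}
 u(x)=O(|x|^{-\beta})\quad\text{as }x\to0,\qquad\text{with }
 0<\beta<n-2\text{ and }\beta q<n.
\end{equation}
Then $u\in L^q_{\rm loc}(B_1)$. Given $\varphi\in C_c^\infty(B_1)$, test
\eqref{eq:v} with $\varphi(x)\psi(x/\tau)$, where $\psi$ is smooth, vanishes in
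$B_1$ and equals $1$ outside $B_2$, and put all derivatives on the test function.
The terms containing derivatives of $\psi$ are $O(\tau^{n-2-\beta})$. Letting
$\tau\to0$, we see that \eqref{eq:v}, and hence \eqref{eq:main}, holds in $B_1$
in the sense of distributions.

\begin{lemma}\label{lem:zero}
If $Y\to0$, then either $u$ extends to a $C^2$ solution in $B_1$, or
$\sigma\to n-2$.
\end{lemma}

\begin{proof}
Suppose first that $\limsup_{t\to\infty}\sigma\le0$. Then $m=O(e^{\beta t})$ for
every $\beta>0$. By \eqref{eq:sym}, condition \eqref{eq:beta} holds with some
$\beta<1/q$. So in $B_1$ we have $-\Delta v=f(x,v)\in L^s_{\rm loc}$ for some
$s>n$, and therefore $v\in C^1(B_1)$. Then $\Delta v$ is locally Lipschitz, and
therefore $v\in C^2(B_1)$. (For these two regularity statements see
\cite[Chapters~4 and~9]{GT}.) Thus $u$ extends to a $C^2$ solution.

Otherwise, take any $\delta$ with
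$0<\delta<\min\{\frac{n-2}2,\limsup_{t\to\infty}\sigma\}$. Since
$hY^{q-1}\to0$, \eqref{eq:sigma} shows that for large $t$ we have
$\sigma'\ge\delta^2/2$ whenever $\delta\le\sigma\le n-2-\delta$. As
$\sigma>\delta$ at arbitrarily large times, $\sigma$ eventually enters
$[n-2-\delta,n-2]$ and stays there. Hence $\sigma\to n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Here $\alpha<n-2$ and $\alpha q=\alpha+2<n$. Since
$u=e^{|x|^2/8}(w-\phi)$ near the origin and $\phi$ is bounded, \eqref{eq:sym} and
Lemma~\ref{lem:limit} give
\[
 \lim_{x\to0}|x|^\alpha u(x)=\lim_{t\to\infty}Y(t)\in\{0,k_0^{1/(q-1)}\}.
\]
In particular \eqref{eq:beta} holds with $\beta=\alpha$, so $u$ is a
distributional solution in $B_1$. If the limit is zero, then $\sigma$ cannot
tend to $n-2$, for that would give $(\ln Y)'\to n-2-\alpha>0$. By
Lemma~\ref{lem:zero}, $u$ then extends to a $C^2$ solution in $B_1$.
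\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

We keep the notation of Section~\ref{sec:1}, now with $\alpha=k_1=n-2$ and
$k_0=0$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:limit}, $Y\to0$. If $u$ does not extend to a $C^2$ solution,
Lemma~\ref{lem:zero} gives $\sigma\to n-2$. Then $m\to\infty$, so $h\to1$ by
\eqref{eq:h}. The function
\[
 Z=Y+\frac{Y'}{n-2}=\frac{\sigma Y}{n-2}
\]
satisfies $Z/Y\to1$, and $(n-2)Z'=-hY^q$ by \eqref{eq:Y}. Therefore
\[
 (Z^{1-q})'=\frac{q-1}{n-2}\,h\Bigl(\frac YZ\Bigr)^q\longrightarrow
 \frac2{(n-2)^2}.
\]
Since $q-1=\frac2{n-2}$, integration gives
$t^{\frac{n-2}2}Y(t)\to\bigl(\frac{n-2}{\sqrt2}\bigr)^{n-2}$. The theorem now
follows from \eqref{eq:sym} and the identity $u=e^{|x|^2/8}(w-\phi)$.
\end{proof}

\end{document}
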